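\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Free subalgebras and Noetherian images of finitely presented algebras: a sharp numerical criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which bounds on the number of relations of each degree force a finitely presented graded algebra to contain a free subalgebra and to have a prime Noetherian image of linear growth. We give a condition, in terms of periodic Lipschitz functions, which is sufficient over every field. In characteristic zero it is also necessary, up to a factor $d^{o(k)}$ in the number of relations of degree $k$, where $d$ is the number of generators. In particular, the sparsity assumptions in a theorem of Smoktunowicz can be removed, and the admissible sets of degrees are described by addition chains.
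\end{abstract}

\section*{Introduction}

The Golod-Shafarevich theorem \cite{gs} shows that a graded algebra with few relations is infinite dimensional. Such an algebra may be nil \cite{g}, and it may have no infinite dimensional image of polynomial growth \cite{s0}. Both examples use infinitely many relations. For finitely many relations, Smoktunowicz \cite{s} obtained the following positive result, building on \cite{ls,sb}. Take two generators over an algebraically closed field. Suppose that the degrees of all relations lie in the windows
$$J_n=[\tfrac32 2^n,\tfrac74 2^n],$$
and let $\rho_n$ be the number of relations in $J_n$. Suppose that whenever $\rho_n\ne0$, and $m<n$ is either $0$ or the index of an occupied window,
\begin{equation}\label{old}
2^{3n+4}\prod_{i<n,\ \rho_i\neq0}\rho_i^{32}<\rho_n<2^{2^{n-m-3}}.
\end{equation}
Then two monomials of the same degree generate a free subalgebra, and the algebra has a graded, prime, Noetherian image of linear growth which satisfies a polynomial identity. These inequalities force the occupied windows to be very far apart. In \cite{s2} the windows were widened to $[\frac54 2^n,\frac74 2^n]$, under a similar sparsity assumption and the further bound $\rho_n<2^{2^{n/2-4}}$.

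Here we find the hypothesis under which this conclusion holds for an arbitrary distribution of degrees. By a \emph{profile} we mean a function $g:\R\to\R$ which has a positive integer period and satisfies $|g(x)-g(y)|\le|x-y|$. Put
$$\Delta_g[x,y]=2\max_{x\le z\le y}g(z)-g(x)-g(y),\qquad \Delta_g(k)=\min_x\Delta_g[x,x+k].$$
For example, if $g(x)=\dist(x,L\Z)$ and $k\geq L$, then $\Delta_g(k)=\dist(k,L\Z)$.

We call a graded algebra $R$, generated in degree one, \emph{large} if for some $L$ the Veronese subalgebra $\bigoplus_jR(jL)$ has a homomorphism onto the free algebra $K\langle y,z\rangle$ which maps $R(L)$ onto $Ky+Kz$. A large algebra has all the properties in the conclusion of Smoktunowicz's theorem (Lemma \ref{large}). Our main result is the following.

\begin{theorem}\label{main}
For every $d\ge2$ and $\varepsilon>0$ there is a number $N$ with the following property. Let $r_1,r_2,\ldots$ be nonnegative integers, almost all zero, with $r_k=0$ for $k<N$. Let $A$ be the free algebra on $d$ generators of degree one over a field $K$.
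\begin{itemize}
\item[a.] Suppose that some profile $g$ satisfies
$$r_k\le d^{\Delta_g(k)-\varepsilon k}\quad\text{for all }k.$$
If $I$ is generated by homogeneous elements, at most $r_k$ of them of degree $k$, then $A/I$ is large. In particular, $A/I$ contains a free subalgebra generated by two monomials of the same degree. It also maps onto a graded, prime, Noetherian algebra with linear growth which satisfies a polynomial identity.
\item[b.] Suppose that $K$ has characteristic zero and that no profile $g$ satisfies
$$r_k\le d^{\Delta_g(k)+\varepsilon k}\quad\text{for all }k.$$
Then there is an ideal $I$ generated by homogeneous elements, at most $r_k$ of them of degree $k$, such that every infinite dimensional homomorphic image of $A/I$ has exponential growth.
\end{itemize}
\end{theorem}

The number $N$ does not depend on the largest degree of a relation. Part a has an explicit form, Theorem \ref{explicit}, which contains the theorem of \cite{s} in all degrees (Proposition \ref{recover}). In the windows of \cite{s} and \cite{s2}, no sparsity is needed.

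\begin{corollary}\label{windows}
There is a number $n_0$ such that the following holds over every field. Let $R$ have two generators and finitely many homogeneous relations, all with degrees in the windows $J_n$, $n\ge n_0$. If $\rho_n\le2^{2^{n-3}}$ for all $n$, then $R$ is large. The same is true for the windows $[\frac542^n,\frac742^n]$ with the bound $\rho_n\le2^{2^{n-5}}$.
\end{corollary}

Theorem \ref{main} also explains where the windows come from. An \emph{addition chain} is a finite increasing sequence of positive real numbers in which each term after the first is a sum of two earlier terms, possibly equal. We say that a chain \emph{passes} a compact set $S\subseteq(0,\infty)$ if it begins below $\min S$, ends above $\max S$, and has no term in $S$. The powers of two pass any finite union of the windows $J_n$, whereas no chain passes $[1,2]$.

\begin{corollary}\label{chains}
Fix $d\geq2$ and a nonempty compact set $S\subseteq(0,\infty)$. Let $\mathcal C(n,c)$ be the class of $d$-generated algebras defined by at most $d^{ck}$ homogeneous relations in each degree $k$ with $\dist(k,nS)\le1$, and by no other relations.
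\begin{itemize}
\item[a.] If an addition chain passes $S$, then there is $c>0$ such that, for all large $n$ and over every field, all algebras in $\mathcal C(n,c)$ are large.
\item[b.] Otherwise, for every $c>0$, for all large $n$ and over every field of characteristic zero, some algebra in $\mathcal C(n,c)$ has no infinite dimensional image of subexponential growth.
\end{itemize}
\end{corollary}

We do not prove Theorem \ref{main}b in positive characteristic; the characteristic matters only in Lemma \ref{poincare}. Nor do we decide whether the algebras in part b contain free subalgebras. Some hypothesis is needed for that conclusion in general, since an infinite dimensional finitely presented nil algebra is constructed in \cite{oa}. For related questions on images of Golod-Shafarevich algebras, see \cite{zel}.

Both proofs treat $g$ as the logarithm of the Hilbert function of a module. Cutting relations into blocks and imposing conditions on the blocks is the method of \cite{ls,sb,s}. Here the dimensions follow an arbitrary profile, and the blocks are chosen in order of size, which makes every condition linear. Lemma \ref{count} is a version of the standard count which produces dimension expanders; see \cite{jr}. For part b we use the balanced metrics of Klyachko and Totaro \cite{kly,to,hu}. Unitary methods were applied to expansion of subspaces by Lubotzky and Zelmanov \cite{lz}, and a mixing bound for balanced families of subspaces appears in \cite{sd}. Replacing independent choices by short walks on an expander is a familiar idea from pseudorandomness; see \cite{hlw}.

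\subsection*{Notation}
Throughout, $A$ is the free $K$-algebra on $d\ge2$ generators of degree one, and $R(k)$ is the component of degree $k$ of a graded algebra $R$. We write $\log$ for the logarithm to base $d$, and $\E$ for the average over a finite set. The distance between two subspaces is
$$\dist(U,U')=\dim(U+U')-\dim(U\cap U').$$
Note that $0\le\Delta_g[x,y]\le y-x$, and that moving an endpoint by $t$ changes $\Delta_g[x,y]$ by at most $t$.

\section{General construction}

\begin{lemma}\label{count}
Let $B,M,M'$ be vector spaces of dimensions $D\ge8$, $n\geq1$ and $n'\geq1$, where $4/D\le n/n'\le D/4$. Every subspace of $\Hom(B,\Hom(M,M'))$ of codimension less than $Dnn'/16$ contains a map $X$ such that
$$\dim X(B)U>n'/2\quad\text{for all subspaces }U\subseteq M\text{ with }\dim U\ge n/2.$$
\end{lemma}
\begin{proof}
Put $u=\lceil n/2\rceil$ and $u'=\lceil n'/2\rceil$. If $X$ fails, then there are subspaces $U\subseteq M$ and $U'\subseteq(M')^*$, of dimensions $u$ and $u'$, such that $U'$ annihilates $X(B)U$. For a fixed pair $(U,U')$ this imposes $Duu'\ge Dnn'/4$ independent linear conditions. The pairs form a product of Grassmannians of dimension
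$$e\le\frac{n^2+n'^2}4\le\Bigl(\frac D4+1\Bigr)\frac{nn'}4\le\frac{3Dnn'}{32}.$$
If $K$ is infinite, the maps which fail lie in a closed set of codimension at least $Dnn'/4-e>Dnn'/16$. This set cannot contain the given subspace. If $K$ is finite, there are at most $2^e$ Schubert cells, and so at most $|K|^{2e}$ pairs. The proportion of maps which fail is then at most $|K|^{2e-Dnn'/4}\le|K|^{-Dnn'/16}$. The given subspace occupies a larger proportion.
\end{proof}

\begin{theorem}\label{explicit}
Let $K$ be any field, let $g$ be a profile, let $\ell\ge3$ be an integer, and put $\theta=1-2/\ell$. Let $I$ be generated by finitely many homogeneous elements of positive degree, $r_k$ of them of degree $k$. If
\begin{equation}\label{sum}
\sum_k(k+\ell)\,r_k\,d^{4\ell-\theta\Delta_g(k)}<\frac12,
\end{equation}
then $A/I$ is large.
\end{theorem}
\begin{proof}
Choose a period $L=P\ell$ of $g$, with $P$ an integer, such that $L\ge k+2\ell$ whenever $r_k\ne0$. After translating $g$ and adding a constant, we may assume that $0=g(0)\le g(i\ell)$ for all $i\in\Z$. Put
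$$D=d^\ell,\qquad n_i=d^{\lfloor\theta g(i\ell)\rfloor}.$$
Then $n_0=n_P=1$, and the ratio of consecutive numbers $n_i$ is at most $d^{\ell-2}\le D/4$ in either order.

We will choose linear maps $X_p$, depending only on $p$ modulo $P$, from $A(\ell)$ to the $n_{p-1}\times n_p$ matrices. The entries lie in $Ky+Kz$ if $P$ divides $p$, and in $K$ otherwise. For $i<j$, define a linear map $X_{i,j}$ on $A((j-i)\ell)$ by
$$X_{i,j}(w_{i+1}\cdots w_j)=X_{i+1}(w_{i+1})\cdots X_j(w_j),\qquad w_p\in A(\ell).$$
The maps $X_{0,jP}$ together form a homomorphism $\pi:\bigoplus_jA(jL)\to K\langle y,z\rangle$.

Let $f$ be a defining relation of degree $k$, and let $x\in\Z$. Let $[i\ell,j\ell]$ be the smallest interval with endpoints in $\ell\Z$ which contains $[x,x+k]$. Put $u=x-i\ell$ and $v=j\ell-x-k$, so that $0\le u,v<\ell$. We require
\begin{equation}\label{req}
X_{i,j}(A(u)fA(v))=0.
\end{equation}
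These requirements imply that $\pi$ vanishes on $I(jL)$ for all $j$. Since $j-i\le P$, each $X_p$ occurs at most once in \eqref{req}. Thus \eqref{req} consists of at most $2d^{u+v}n_in_j$ scalar equations, linear in each map which occurs.

Order the residues $p$ modulo $P$ so that $n_{p-1}n_p$ is nondecreasing. Assign \eqref{req} to the residue $p$ which comes last among $i+1,\ldots,j$. Let $H$ be the maximum of $g$ on $[x,x+k]$. It is attained in $[(q-1)\ell,q\ell]$ for some $q$ with $i<q\le j$, and then $g((q-1)\ell)+g(q\ell)\ge2H-\ell$. Hence
$$Dn_{p-1}n_p\ge Dn_{q-1}n_q\ge d^{\ell+\theta(2H-\ell)-2}=d^{2\theta H}.$$
On the other hand, $n_in_j\le d^{\theta(g(x)+g(x+k))+u+v}$. As $2(u+v)\le4\ell-4$, the number of equations in \eqref{req} is at most
$$\tfrac18\,d^{4\ell-\theta\Delta_g(k)}\,Dn_{p-1}n_p.$$
For given $f$ and $p$, fewer than $k+\ell$ values of $x$ modulo $L$ involve $X_p$. By \eqref{sum}, fewer than $Dn_{p-1}n_p/16$ equations are assigned to $p$.

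Now choose the maps $X_p$ in the given order. When we reach $p$, the equations assigned to it involve only $X_p$ and maps already chosen. We can therefore solve them by a map as in Lemma \ref{count}, acting on row vectors. For $p=P$ we apply the lemma with $M'=Ky+Kz$, so $n'=2$. By induction, $\dim X_{0,p}(A(p\ell))>n_p/2$ for $0<p<P$. The last step then gives $\dim\pi(A(L))>1$. Hence $\pi(A(L))=Ky+Kz$.
\end{proof}

\section{Images of large algebras}

\begin{lemma}\label{large}
Let $R=A/I$ be large. Then two monomials of the same degree generate a free subalgebra of $R$, and the ideal of elements without constant term is not Jacobson radical. Moreover, $R$ maps onto a graded, prime, Noetherian algebra with linear growth which satisfies a polynomial identity.
\end{lemma}
\begin{proof}
Let $\pi$ be the homomorphism onto $K\langle y,z\rangle$. Two monomials of degree $L$ have linearly independent images under $\pi$, so they generate a free subalgebra. They are homogeneous and not nilpotent, and hence not quasi-regular.

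Let $\varphi$ be $\pi$ followed by $y\mapsto1$, $z\mapsto0$. Let $J(n)$ consist of those $r\in R(n)$ such that $\varphi(arb)=0$ for all monomials $a,b$ with $\deg a+n+\deg b$ divisible by $L$. Then $J=\bigoplus_nJ(n)$ is an ideal. Since $\varphi$ is multiplicative, it is enough to test monomials of degree less than $L$. Hence $\dim(R/J)(n)\le Ld^{2L}$. Also $\varphi(R(jL))\neq0$ for all $j$, so $R/J$ is infinite dimensional.

A graded ideal has finite codimension exactly when it contains some $R(n)$. By Zorn's lemma, $R/J$ therefore has an infinite dimensional graded image $\bar R$ in which every nonzero graded ideal has finite codimension. A product of two such ideals contains $\bar R(n)$ for large $n$, so $\bar R$ is prime. It has linear growth. By the Small-Warfield theorem \cite{sw}, a finitely generated prime algebra of linear growth is a finite module over its Noetherian centre. So $\bar R$ is Noetherian and satisfies a polynomial identity.
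\end{proof}

\section{Subspaces indexed by an expander}

In Sections 3 to 5 the field $K$ has characteristic zero, and all vector spaces are finite dimensional. We use three known results.

\begin{itemize}
\item[1.] For each $q\geq1$, the Margulis graph $T=T_q$ on $(\Z/2^q\Z)^2$ is $8$-regular, and its second eigenvalue is at most $5\sqrt2$ \cite[Section 8]{hlw}. Hence every map $h$ from $T$ to a Hilbert space satisfies
\begin{equation}\label{gap}
\E_t\|h(t)-\E h\|^2\le5\,\E_{t\sim t'}\|h(t)-h(t')\|^2,
\end{equation}
where the last average is over the edges.
\item[2.] Let $(U_t)$ be a finite family of subspaces of a complex space $Q\ne0$. The \emph{slope} of a subspace $H\ne0$ is $\E\dim(U_t\cap H)/\dim H$. Suppose that $Q$ has slope $\mu$ and every proper nonzero subspace has smaller slope. Then $Q$ has a Hermitian inner product for which the orthogonal projections $P_t$ onto $U_t$ satisfy $\E P_t=\mu\cdot1$. See \cite{kly,to}, or \cite[Sections 2 and 3]{hu}.
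\item[3.] A nonzero polynomial of degree $\rho$ in $q$ variables has average order of vanishing at most $\rho/2$ on $\{0,1\}^q$. This is a case of the Schwartz-Zippel lemma with multiplicities \cite{dkss}.
\end{itemize}

\begin{lemma}\label{poincare}
For all subspaces $U_t\subseteq M$, $t\in T$, there is a subspace $U\subseteq M$ with
$$\E_t\dist(U_t,U)\le20\,\E_{t\sim t'}\dist(U_t,U_{t'}).$$
\end{lemma}
\begin{proof}
Put $e=\E_{t\sim t'}\dist(U_t,U_{t'})$. It suffices to prove that the average of $\dist(U_t,U_{t'})$ over all pairs is at most $20e$, since we can then take $U$ to be one of the $U_{t'}$. This statement involves finitely many scalars, so we may assume that $K=\mathbb C$.

Choose $0=M_0\subset M_1\subset\cdots\subset M_h=M$ as follows. For the family induced on $M/M_{i-1}$, let $Q_i=M_i/M_{i-1}$ have the largest possible slope $\mu_i$, and subject to this the least dimension. Then $\mu_1\ge\cdots\ge\mu_h$. Let $U_{t,i}\subseteq Q_i$ be the subspace induced by $U_t$. By result 2, the orthogonal projections $P_{t,i}$ onto $U_{t,i}$ satisfy $\E_tP_{t,i}=\mu_i\cdot1$ for a suitable inner product. In the Hilbert-Schmidt norm,
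$$\E_t\|P_{t,i}-\mu_i\cdot1\|^2=\mu_i(1-\mu_i)\dim Q_i,\qquad
\|P_{t,i}-P_{t',i}\|^2\le\dist(U_{t,i},U_{t',i}).$$
The subspace induced by $U_t\cap U_{t'}$ lies in $U_{t,i}\cap U_{t',i}$, so
$$\sum_i\dist(U_{t,i},U_{t',i})\le\dist(U_t,U_{t'}).$$
Thus \eqref{gap} gives $\sum_i\mu_i(1-\mu_i)\dim Q_i\le5e$. Let $j$ be the number of indices $i$ with $\mu_i>1/2$. Then
$$\E_t\dist(U_t,M_j)=\sum_i\min(\mu_i,1-\mu_i)\dim Q_i\le10e.$$
The triangle inequality finishes the proof.
\end{proof}

We call linear maps $X_1,\ldots,X_q:M\to M'$ a \emph{covering family} if
$$\codim\sum_aX_aU\le\codim U\quad\text{for every subspace }U\subseteq M.$$
For $t\in T_q$, put $w_t=\sum_a\epsilon_a(t)X_a$, where $\epsilon_1(t),\ldots,\epsilon_q(t)$ are the binary digits of the first coordinate of $t$. The first half of the next proof is the usual comparison of commutative and noncommutative rank \cite{fr}.

\begin{lemma}\label{rank}
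For a covering family and all subspaces $U\subseteq M$ and $U'\subseteq M'$,
$$\codim U'-\codim U\le4\,\E_t\rank(w_t:U\to M'/U').$$
\end{lemma}
\begin{proof}
Among the linear combinations of the $X_a$, viewed as maps $U\to M'/U'$, let $Y$ have the largest rank $\rho$. Each $X_a$ maps the kernel of $Y$ into the image of $Y$, since otherwise some $Y+cX_a$ would have larger rank. The covering property, applied to the kernel of $Y$, gives $\codim U'-\rho\le\codim U+\rho$.

Some $\rho\times\rho$ minor of $\sum_a\epsilon_aX_a:U\to M'/U'$ is a nonzero polynomial of degree $\rho$ in the $\epsilon_a$. At a point where the rank is $\rho'$, it vanishes to order at least $\rho-\rho'$. By result 3, the average rank of $w_t$ is at least $\rho/2$.
\end{proof}

A \emph{system} $F$ on $M$ is a family of subspaces $F_t^j\subseteq M$, for $t\in T$ and $j\in\Z$, such that $F_t^j\subseteq F_{t'}^{j+1}$ whenever $t'=t$ or $t'\sim t$. Its \emph{weight} is
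$$\Phi(F)=\sum_{j\in\Z}\lambda^j\,\E_t\codim F_t^j,\qquad\lambda=\frac{600}{599}.$$
A system induces a system on every subquotient $N/N'$ of $M$. The subspace induced by $F_t^j$ has codimension $\dim(N+F_t^j)-\dim(N'+F_t^j)$. Hence passing to a subquotient does not increase the weight.

\begin{lemma}\label{weight}
Let $X_1,\ldots,X_q:M\to M'$ be a covering family. Let $F$ and $F'$ be systems on $M$ and $M'$ with $w_tF_t^j\subseteq F_t'^j$ for all $t$ and $j$. Then $\Phi(F')\le2\Phi(F)$.
\end{lemma}
\begin{proof}
Put $c_j=\E_t\codim F_t^j$ and $c_j'=\E_t\codim F_t'^j$, and fix $j$. For $t\sim t'$ we have $F_t^j+F_{t'}^j\subseteq F_t^{j+1}$. So the average of $\dist(F_t^j,F_{t'}^j)$ over the edges is at most $2(c_j-c_{j+1})$. Lemma \ref{poincare} gives subspaces $U$ and $U'$ with
$$\E_t\dist(F_t^j,U)\le\alpha=40(c_j-c_{j+1}),\qquad\E_t\dist(F_t'^j,U')\le\alpha'=40(c_j'-c_{j+1}').$$
Since $w_tF_t^j\subseteq F_t'^j$, the average rank of $w_t:U\to M'/U'$ is at most $\alpha+\alpha'$. Also $\codim U\le c_j+\alpha$ and $\codim U'\ge c_j'-\alpha'$. By Lemma \ref{rank},
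\begin{equation}\label{diff}
c_j'-c_j\le5(\alpha+\alpha')=200(c_j-c_{j+1}+c_j'-c_{j+1}').
\end{equation}
We may assume that $\Phi(F)$ is finite, so that $c_j=0$ for large $j$. The sequence $c_j'$ is eventually constant, so \eqref{diff} shows that $c_j'=0$ for large $j$ as well. Multiply \eqref{diff} by $\lambda^j$ and sum over $j$. As $1-\lambda^{-1}=1/600$, we obtain
$$\Phi(F')-\Phi(F)\le\tfrac13(\Phi(F)+\Phi(F')),$$
which is the claim.
\end{proof}

\section{Growth of subquotients}

Fix integers $\ell\geq3$ and $m\geq2$, and put
$$B=A(\ell),\qquad D=d^\ell,\qquad\Gamma=4d(\ell+1).$$
In this section a \emph{module} is a graded left module $Q=Q_1\oplus\cdots\oplus Q_m$ over the free algebra generated by $B$. Thus $BQ_i\subseteq Q_{i+1}$ and $BQ_m=0$. For $U\subseteq Q_i$ put $\omega(U)=\dim B^{m-i}U$. We say that $Q_i$ is \emph{$a$-expanding} if it is nonzero and $\omega(U)\ge a\dim U$ for all subspaces $U\subseteq Q_i$.

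\begin{lemma}\label{step}
Let $i<m$, and let $Q_i$ be $a$-expanding, where $a=d^\alpha$ and $\alpha\in\Z$. Then there are a graded subquotient $Q'$ of $Q$ and a number $b=d^\beta$, with $\beta\in\Z$ and $|\beta-\alpha|\le\ell+1$, such that:
\begin{itemize}
\item[1.] $b\codim BU\le a\codim U$ for all $U\subseteq Q_i'$, the codimensions being taken in $Q'_{i+1}$ and $Q_i'$;
\item[2.] $Q_{i+1}'$ is $b$-expanding in $Q'$;
\item[3.] $\Gamma^{-1}a\dim Q_i\le b\dim Q'_{i+1}\le a\dim Q_i$.
\end{itemize}
\end{lemma}
\begin{proof}
We alter $Q$ repeatedly and follow the number
$$\nu=\min_{U\subseteq Q_i}\bigl(a\codim U+\omega(U)\bigr).$$
Its initial value is $\nu_0=a\dim Q_i$. First pass to the submodule generated by $Q_i$. This does not change $\nu$, and ensures that $\dim Q_{i+1}\le D\nu_0/a$.

Let $b$ run through $d^{\alpha-\ell-1},d^{\alpha-\ell},\ldots,d^{\alpha+\ell+1}$ in increasing order. At stage $b$, perform the following operations for as long as possible.
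\begin{itemize}
\item If $U\subseteq Q_i$ and $a\codim U<b\codim BU$, pass to the submodule generated by $U$.
\item If $U\subseteq Q_{i+1}$ and $\omega(U)<b\dim U$, factor out the submodule generated by $U$.
\end{itemize}
The first operation lowers $\nu$ by at most $a\codim U$, and the second by at most $\omega(U)$. So each operation lowers $\dim Q_{i+1}$ by some $e>0$, and lowers $\nu$ by at most $be$. Let $e_b$ be the dimension of $Q_{i+1}$ at the end of stage $b$. At that moment property 1 holds, and so does property 2 if $e_b\ne0$. Property 1 with $U=0$ gives $be_b\le\nu_0$.

The subspace $\{v\in Q_i:Bv=0\}$ has codimension at most $De_b$. Applying property 1 to it gives $be_b\le aDe_b$. Hence $e_b=0$ after the last stage, and then $\nu=0$.

The first stage lowers $\nu$ by at most $\nu_0/d\le\nu_0/2$. The stage which follows stage $b$ lowers it by at most $dbe_b$. There are $2\ell+2$ stages after the first. Hence $be_b\ge\nu_0/\Gamma$ for some $b$, and we take for $Q'$ the module at the end of that stage.
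\end{proof}

Now let $M$ be a module with $B^{m-1}M_1\ne0$. Choose $v\in M_1$ with $B^{m-1}v\ne0$, let $Q^1$ be the submodule generated by $v$, and put $\beta_1=0$. Then $Q^1_1$ is $1$-expanding. Repeated use of Lemma \ref{step} gives modules $Q^1,\ldots,Q^m$, each a subquotient of the preceding one, and integers $\beta_1,\ldots,\beta_m$, such that $Q^i_i$ is $d^{\beta_i}$-expanding. We call these data a \emph{chain} in $M$. The numbers $\nu_i=d^{\beta_i}\dim Q_i^i$ satisfy
\begin{equation}\label{mass}
\nu_i/\Gamma\le\nu_{i+1}\le\nu_i.
\end{equation}
Put $h=\max_i\dim M_i$. Since $1\le\dim Q_i^i\le h$, it follows that
\begin{equation}\label{drift}
|\beta_j-\beta_i|\le(j-i)\log\Gamma+\log h\qquad(i<j).
\end{equation}

\section{Constructing the relations}

We keep the notation of Section 4, and put $q=d^{2\ell+1}$ and $T=T_q$. A \emph{pattern} of length $s\geq1$ is a sequence of integers $\gamma=(\gamma_0,\ldots,\gamma_s)$ with $|\gamma_p-\gamma_{p-1}|\le\ell+1$ and $\min_p\gamma_p=0$. There are $(2\ell+3)^s$ such patterns. We say that $\gamma$ \emph{occurs at $i$} in a chain if $(\beta_i,\ldots,\beta_{i+s})$ differs from $\gamma$ by a constant.

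\begin{proposition}\label{hit}
For every pattern $\gamma$ of length $s$ there is a subspace $W(\gamma)\subseteq A(s\ell)$ with
$$\dim W(\gamma)\le9|T|\,(2\Gamma)^{1400s}\,d^{\gamma_0+\gamma_s}$$
and with the following property. For every $m$ and every module $M$, if $\gamma$ occurs at $i$ in a chain in $M$, then $W(\gamma)M_i\ne0$.
\end{proposition}
\begin{proof}
Let $S_p$ be a vector space of dimension $d^{\gamma_p}$, with a fixed basis. For $1\le p\le s$, write $S_{p-1}=S'\otimes C$ and $S_p=S''\otimes C$, where $\dim C=d^{\min(\gamma_{p-1},\gamma_p)}$. Consider the elements
$$(\text{monomial of degree }\ell)\otimes(\text{matrix unit in }\Hom(S',S''))\otimes1_C.$$
There are at most $q$ of them. Complete the list by zeros to $X_{p,1},\ldots,X_{p,q}$, and put $w_{p,t}=\sum_a\epsilon_a(t)X_{p,a}$. This is a $d^{\gamma_p}\times d^{\gamma_{p-1}}$ matrix with entries in $A(\ell)$.

Let $\delta$ be the graph distance in $T$, and let $J$ be the least integer with $\lambda^J\ge(2\Gamma)^s$. Define $W(\gamma)$ as the span of the entries of all products
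$$w_{s,t_s}\cdots w_{1,t_1}\quad\text{with}\quad\delta(t_1,t_2)+\cdots+\delta(t_{s-1},t_s)\le J.$$
Such a sequence $(t_p)$ is determined by $t_1$ and a word of length $J+s$ in nine letters, eight for the edges and one as a separator. Each product has $d^{\gamma_0+\gamma_s}$ entries. Since $\ln9/\ln\lambda<1399$ and $9\le2\Gamma$, this gives the bound on the dimension.

Suppose that $\gamma$ occurs at $i$. We claim that the maps $X_{p,a}$ form a covering family
\begin{equation}\label{cover}
Q^{i+p}_{i+p-1}\otimes S_{p-1}\longrightarrow Q^{i+p}_{i+p}\otimes S_p.
\end{equation}
First omit the factor $C$. For a subspace $U$ of the source, let $U_0$ be the least subspace with $U\subseteq U_0\otimes S'$. Then $\sum_aX_{p,a}U=BU_0\otimes S''$. By Lemma \ref{step}(1), its codimension is at most $\dim S'\cdot\codim U_0\le\codim U$. Restoring $C$ amounts to taking a direct sum of copies of this family. Direct sums preserve the covering property. Indeed, for $U\subseteq N_1\oplus N_2$, the codimension of $U$ is the sum of the codimensions of $U\cap N_1$ and of the projection of $U$ to $N_2$, and we apply the property to these two subspaces. This proves the claim.

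We now define a system $F_p$ on $Q^i_{i+p}\otimes S_p$ for $0\le p\le s$. Let $F_{0,t}^j$ be the whole space if $j\ge0$, and zero otherwise. For $p\ge1$, let $F_{p,t}^j$ be the sum of the images of $Q^i_i\otimes S_0$ under the products
$$w_{p,t_p}\cdots w_{1,t_1}\quad\text{with}\quad\delta(t_1,t_2)+\cdots+\delta(t_{p-1},t_p)+\delta(t_p,t)\le j.$$
Then $w_{p,t}F_{p-1,t}^j\subseteq F_{p,t}^j$, and the same inclusion holds for the systems induced on the two sides of \eqref{cover}.

Let $\Phi_p$ be the weight of the system induced by $F_p$ on $Q^{i+p}_{i+p}\otimes S_p$. The source of \eqref{cover} is a subquotient of $Q^{i+p-1}_{i+p-1}\otimes S_{p-1}$. So Lemma \ref{weight} gives $\Phi_p\le2\Phi_{p-1}$, and therefore
$$\Phi_s\le2^s\Phi_0=\frac{2^s\,d^{\gamma_0}\dim Q^i_i}{\lambda-1}.$$
Suppose that $W(\gamma)M_i=0$. Then $F^j_{s,t}=0$ for all $t$ and all $j\le J$, so
$$\Phi_s\ge\frac{\lambda^{J+1}\,d^{\gamma_s}\dim Q^{i+s}_{i+s}}{\lambda-1}.$$
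By \eqref{mass}, we obtain $\lambda^{J+1}\le2^s\nu_i/\nu_{i+s}\le(2\Gamma)^s$. This contradicts the choice of $J$.
\end{proof}

\section{Constructing profiles}

A \emph{valley} is a $1$-Lipschitz function $V:[0,|V|]\to(-\infty,0]$ which vanishes at both endpoints. The \emph{depth} at a point $x$ is $-V(x)$. Given valleys $V',V''$ and $s>0$, we form a valley $\langle V',V''\rangle_s$ of length $|V'|+|V''|+2s$. It descends with slope $-1$ for time $s$, follows $V'-s$ and then $V''-s$, and finally ascends with slope $1$ for time $s$. We call its first and last parts the \emph{flanks}, and $s$ the \emph{flank length}. We call $[|V'|+|V''|,\,|V'|+|V''|+2s]$ the \emph{range} of this step. If $V'$ and $V''$ both have length zero, the result is called \emph{simple}.

Let $V$ be built from simple valleys by such steps, and let $g$ be the periodic repetition of $V$. This is a profile if $|V|$ is rational. By a \emph{pair} we mean either $(V,V)$, or a pair $(V',V'')$ of valleys of positive length joined in some step. The local maxima of $g$ are exactly the junctions of pairs.

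\begin{lemma}\label{junction}
Suppose that $0<k<|V|$ and that $k$ lies in none of the ranges, including those of the simple valleys. Then there are a pair $(V',V'')$ and numbers $0\le u\le|V'|$, $0\le v\le|V''|$, such that $u+v=k$ and
$$\Delta_g(k)=-V'(|V'|-u)-V''(v).$$
In particular, if $s'$ and $s''$ are the flank lengths of $V'$ and $V''$, then
\begin{equation}\label{simple}
\Delta_g(k)\ge\min\bigl\{s',\ s'',\ \dist\bigl(k,\{0,|V'|,|V''|,|V'|+|V''|\}\bigr)\bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
Choose an interval $[x,y]$ of length $k$ with $\Delta_g[x,y]=\Delta_g(k)$. Suppose that the maximum of $g$ on it is attained at a junction. Then the interval lies within the corresponding pair: it cannot meet the higher flanks around an inner pair, and it is shorter than $|V|$. This gives the formula.

Otherwise the maximum is attained only at endpoints. If it is attained at both, then $x$ and $y$ lie on the two flanks of one step, and $k$ is in the range of that step. This is excluded. By symmetry, we may assume that $x$ is the only maximum point. Slide the interval to the right. As long as $x$ is the only maximum point, $g(x)$ decreases at unit speed, so $\Delta_g[x,y]=g(x)-g(y)$ does not increase. A second maximum point appears before $x$ reaches a local minimum, and then one of the earlier cases applies.

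Finally, the depth at a point of a valley is at least the smaller of the flank length and the distance to the nearer endpoint. This gives \eqref{simple}.
\end{proof}

For $L>0$ put $L_j=2^jL$. Let $V_0$ and $V_1$ be the simple valleys of lengths $L_0$ and $L_1$, and define
\begin{equation}\label{rec}
V_j=\langle V_{j-1},V_{j-2}\rangle_{L_j/8}.
\end{equation}
Then $|V_j|=L_j$, and the range of this step is $[\frac34L_j,L_j]$.

\begin{lemma}\label{dyadic}
Let $g$ be the periodic repetition of $V_J$, and let $4\le n<J$.
\begin{itemize}
\item[1.] If $L=6/5$ and $k\in[\frac542^n,\frac742^n]$, then $\Delta_g(k)\ge\frac1{20}2^n$.
\item[2.] If $L=48/35$ and $k\in J_n$, then $\Delta_g(k)\ge\frac9{70}2^n$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases $k$ lies in none of the ranges. The only pairs of total length at least $k$ are $(V_J,V_J)$ and $(V_j,V_{j-1})$ with $j\ge n$.

In the first case, $k$ is at distance at least $2^n/20$ from $0$ and from all the numbers $L_j$ and $\frac32L_j$. The relevant flank lengths are at least $L_{n-1}/8>2^n/20$. So \eqref{simple} gives the result.

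In the second case, measure lengths in units of $2^n/70$. Then $105\le k\le122.5$. The valleys $V_n,V_{n-1},V_{n-2}$ have lengths $96,48,24$ and flank lengths $12,6,3$. Inequality \eqref{simple} gives $\Delta_g(k)\ge9$ for every pair except $(V_n,V_{n-1})$.

For that pair, take $u,v$ as in Lemma \ref{junction} and put $w=96-u$. Since $u\ge57$, the depth in $V_n$ is at least $\min(w,12)$. So we may assume that $w<9$. Then $9\le v\le26.5+w<36$. Inside $V_{n-1}$, the valley $V_{n-2}$ occupies $[6,30]$. If $v\le27$, the depth at $v$ is therefore at least $6+3=9$. If $v>27$, it is at least $6+\max(0,30-v)$, while $w\ge v-26.5$. The two depths then add up to at least $9.5$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}a]
Choose $\ell\ge3$ with $2/\ell\le\varepsilon/2$. Since $\Delta_g(k)\le k$, we have $\theta\Delta_g(k)\ge\Delta_g(k)-\varepsilon k/2$. So the sum in \eqref{sum} is at most
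$$\sum_{k\ge N}(k+\ell)d^{4\ell-\varepsilon k/2},$$
which is less than $1/2$ for large $N$. Apply Theorem \ref{explicit} and Lemma \ref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}b]
Put $\eta=3+2\log\Gamma$. Choose $\ell$ so large that
$$\eta\le\frac{\varepsilon\ell}4,\qquad(2\ell+3)(2\Gamma)^{1400}\le d^{\varepsilon\ell/4}.$$
This is possible because $\Gamma=4d(\ell+1)$. Then choose $N\geq\ell$ so large that
$$9|T|d^\ell\le d^{\varepsilon N/4},\qquad3\ell\le\frac{\varepsilon N}4.$$

For each $k$ with $r_k\ne0$, put $s=\lfloor k/\ell\rfloor$. As relations of degree $k$, take a basis of the sum of the spaces $W(\gamma)A(k-s\ell)$, over all patterns $\gamma$ of length $s$ with
\begin{equation}\label{chosen}
\gamma_0+\gamma_s\le\log r_k-\varepsilon k/2.
\end{equation}
By Proposition \ref{hit}, the number of these relations is at most
$$(2\ell+3)^s\cdot9|T|(2\Gamma)^{1400s}\cdot d^\ell\cdot r_kd^{-\varepsilon k/2}\le r_k.$$
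Let $I$ be the ideal generated by all the relations chosen.

Suppose that $A/I$ has an infinite dimensional image whose growth is not exponential. Let $Z$ be the image of $A(1)$ in it. The external direct sum $R=\bigoplus_nZ^n$ is a graded image of $A/I$. All its components are nonzero, and $\log\dim R(n)=o(n)$. We will derive from $R$ a profile which the hypothesis excludes.

For large $m$, take a chain in the module $M$ with $M_i=R(i\ell)$, $1\le i\le m$, and put $G_i=-\beta_i$. If $\gamma$ satisfies \eqref{chosen}, then $W(\gamma)$ annihilates every $M_i$, since $R$ is generated in degree one. By Proposition \ref{hit}, no such pattern occurs in the chain. Thus, whenever $r_k\neq0$, $s=\lfloor k/\ell\rfloor$ and $1\le i\le m-s$,
\begin{equation}\label{admissible}
2\max_{i\le p\le i+s}G_p-G_i-G_{i+s}>\log r_k-\varepsilon k/2.
\end{equation}

Let $s^*$ be the largest of these numbers $s$. The number of patterns of length $s^*$ does not depend on $m$. So for large $m$ some pattern occurs at two places $i<j$ with $j-i\ge cm\geq s^*$, where $c>0$ does not depend on $m$. Repeat the increments of $G$ between $i$ and $j$ periodically, to obtain a sequence $(\tilde G_p)_{p\in\Z}$. Every block of $s^*$ consecutive increments of $\tilde G$ is also a block of increments of $G$. Hence $\tilde G$ satisfies \eqref{admissible} everywhere. In \eqref{drift} we have $\log h=o(m)$, so for large $m$ the mean increment $\sigma$ of $\tilde G$ satisfies $|\sigma|\le1+\log\Gamma$.

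Define
$$g(p\ell)=\frac{\ell}{\ell+2+\log\Gamma}\,(\tilde G_p-\sigma p),$$
and interpolate linearly. Then $g$ is a profile, and each increment $g(p\ell)-g((p-1)\ell)$ differs from $\tilde G_p-\tilde G_{p-1}$ by at most $\eta$. Therefore
$$\Delta_g[p\ell,(p+s)\ell]\ge\log r_k-\varepsilon k/2-\eta s.$$
Every interval of length $k$ is obtained from an interval $[p\ell,(p+s)\ell]$ by moving its endpoints by less than $3\ell$ in total. So, whenever $r_k\neq0$,
$$\Delta_g(k)\ge\log r_k-\varepsilon k/2-\eta k/\ell-3\ell\ge\log r_k-\varepsilon k.$$
This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{windows}]
Take $J$ larger than the index of every occupied window. We have $\frac9{70}-\frac18=\frac1{280}$ and $\frac1{20}-\frac1{32}>\frac1{280}$, while $k\le\frac742^n$. By Lemma \ref{dyadic}, Theorem \ref{main}a applies with $\varepsilon=1/490$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chains}]
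Let $a_1<\cdots<a_m$ be a chain which passes $S$. All its terms are integer multiples of $a_1$. Since $S$ is closed, we may rescale the chain slightly so that $a_1$ is rational. Fix a small rational $s>0$. Let $V_1$ be the simple valley of length $a_1$. If $a_j=a_{j'}+a_{j''}$, put $V_j=\langle V_{j'},V_{j''}\rangle_s$. Let $g$ be the periodic repetition of $V_m$. As $s\to0$, the range of $V_j$ shrinks to the point $a_j$ for each $j>1$. So for small $s$, inequality \eqref{simple} gives $\Delta_g\ge s$ on a neighbourhood of $S$. For large $n$, the profile $ng(x/n)$ therefore has $\Delta(k)\ge ns$ whenever $\dist(k,nS)\le1$. Theorem \ref{main}a applies with $c=\varepsilon=s/(4\max S)$. This proves part a.

For part b, put $r_k=\lfloor d^{ck}\rfloor$ if $\dist(k,nS)\le1$, put $r_k=0$ otherwise, and take $\varepsilon=c/2$. Suppose that $n$ is large and that Theorem \ref{main}b does not apply. Then some profile $g$ has $\Delta_g(k)\ge3$ for all integers $k$ with $\dist(k,nS)\le1$.

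Put $h(i)=\lfloor g(i)\rfloor$ for $i\in\Z$. Call an interval of integers $[x,y]$, with $x<y$, a \emph{basin} if $h(x)=h(y)\ge h(i)$ for all $x\le i\le y$. A basin has $\Delta_g[x,y]<3$, so its length is not in $nS$. By periodicity there are arbitrarily long basins. Consider a basin of length at least $3$. If $h$ takes the value $h(x)$ at an interior point, the basin splits into two basins. Otherwise $[x+1,y-1]$ is a basin, because $h$ changes by at most $1$ at each step. Thus the numbers $1$ and $2$, together with the lengths of basins up to any bound, form an addition chain. Dividing by $n$, we obtain a chain which passes $S$, a contradiction.
\end{proof}

Finally, we check that the theorem of \cite{s} is recovered in full, including small degrees.

\begin{proposition}\label{recover}
Let $K$ be any field and $d=2$. Let $I$ be generated by finitely many homogeneous elements whose degrees lie in the windows $J_n$, and suppose that \eqref{old} holds. Then $A/I$ is large.
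\end{proposition}
\begin{proof}
We may assume that $I\neq0$. Let $J_m$ be the first occupied window. By \eqref{old}, we have $m\ge8$ and $2^{28}<\rho_m<2^{2^{m-3}}$. Any other occupied window $J_n$ has $2^{n-m-3}>28\cdot32$. So $n\ge m+13$ and $\rho_n<2^{2^{n-11}}$.

Let $V$ be the simple valley of length $\frac{13}{12}2^m$, and let $L=48/35$. For $j=m+3$ and $j=m+4$, define $V_j=\langle V,V\rangle_s$, with $s$ chosen so that $|V_j|=L_j$. Then $s\ge L_j/8$. Continue by \eqref{rec}, and let $g$ be the periodic repetition of $V_J$ for a large $J$.

For $k\in J_m$, inequality \eqref{simple} gives $\Delta_g(k)\ge\frac5{12}2^m$. For $k\in J_n$ with $m+13\le n<J$, the proof of Lemma \ref{dyadic} is unchanged and gives $\Delta_g(k)\ge\frac9{70}2^n$. With $\ell=6$, the sum in \eqref{sum} is therefore at most
$$2^{m+25-\frac{11}{72}2^m}+\sum_{n\ge21}2^{n+25+2^{n-11}-\frac3{35}2^n}<\frac12.$$
Theorem \ref{explicit} gives the result.
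\end{proof}

\end{document}
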